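\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,euscript}
\usepackage[left=3.5cm,right=3.5cm,top=3cm,bottom=3.5cm]{geometry}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newenvironment{proof}{\noindent Proof:}{\hfill$\square$\medskip}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\IS}{\EuScript{IS}}
\newcommand{\QQ}{\EuScript{Q}}
\newcommand{\PP}{\EuScript{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Rs}{R^{[2]}}

\begin{document}
\begin{center}
{\Large\bf A short classification of the indecomposable symplectic
$k(C_2\times C_2)$--modules and their quadratic forms}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
{\small
Pforte and Murray classified the indecomposable symplectic modules of the Klein
four-group over a perfect field of characteristic two, together with their
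invariant quadratic forms. We give a short proof of this classification,
including the normal forms and the numbers of classes. A single transvection
settles the isometry problem for the quadratic forms, and a single lemma on forms
of rank at most two over a local ring covers all the self-dual non-trivial
indecomposable modules and their squares.}

\section{Introduction}

A symplectic $kG$-module amounts to a homomorphism from the group $G$ into a
symplectic group over the field $k$, and isometry of modules amounts to conjugacy
of homomorphisms. Invariant quadratic forms are related to orthogonal groups in
the same way. For cyclic $G$ the resulting conjugacy problem is the subject of
Wall's paper \cite{Wall}.

From now on $k$ is perfect of characteristic two and $G$ is the Klein four-group.
In this case Pforte and Murray \cite{PM} found all indecomposable symplectic
modules and all their invariant quadratic forms, up to isometry. They compute the
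endomorphisms and the invariant forms of each module, pass to a Jordan form over
a splitting field where necessary, and reduce block Toeplitz and Hankel matrices.
Here we prove their whole classification, that is, Theorems 3.1--3.3, 3.7, 3.16
and 3.18--3.20 of the arXiv version of \cite{PM}, without these computations.

Chapter two contains three tools. The first says that two invariant quadratic
forms with the same symplectic polar form are isometric as soon as their Arf
invariants agree (Lemma \ref{L-arf}). This holds for every group. The second
replaces a symplectic module without trivial or free summands by a pair of
symmetric forms on a space of half the dimension (Lemma \ref{L-pencil}). The third
classifies symmetric forms of rank one or two over a local ring by the set of
values $\beta(u,u)$ and one further parameter (Lemma \ref{L-binary}).

In chapter three we apply these tools to the modules in the table below, whose
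definitions are recalled there. The polynomial $f$ has degree $m$, and
$C_n(\infty)$ behaves like $C_n(T)$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
module & indecomposable symplectic classes, $k$ finite & Theorem\\ \hline
$(k_G)^2$ & $1$ & \ref{T-trivial}\\
$kG$ & $|k|^2$ & \ref{T-free}\\
$(kG)^2$ & $2|k|+1$ & \ref{T-free}\\
$A_n\oplus B_n$ & $|k|^{2n-1}+\ldots+|k|+2$ & \ref{T-AB}\\
$C_n(f)$ & $|k|^{m\lfloor n/2\rfloor}$ & \ref{T-C}\\
$C_n(f)^2$, $n$ even & $n|k|^{m(n-2)/2}$ & \ref{T-CC}\\
$C_n(f)^2$, $n$ odd &
$\frac{n+1}{2}|k|^{m(n-1)/2}+\frac{n-1}{2}|k|^{m(n-3)/2}$ & \ref{T-CC}
\end{tabular}
\end{center}
The theorems give normal forms for every perfect $k$, finite or not, and describe
the quadratic forms. The appendix translates them into the matrices of \cite{PM}
and is not used in the proofs.

Apart from linear algebra and the Krull--Schmidt theorem we quote three results,
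all of which are also quoted in \cite{PM}: the invariance of the Arf invariant,
the list of indecomposable $kG$-modules \cite{Conlon}, and the fact that an
indecomposable symplectic module has at most two indecomposable summands
\cite{GW}. They are stated where they are needed. No result of \cite{PM} is used.

Several ideas have earlier sources. The normal forms and the separation of odd
from even powers are due to Pforte and Murray. The uniqueness argument in Lemma
\ref{L-binary}(c) is an abstract version of theirs for $C_n(f)^2$, and the
criterion in Lemma \ref{L-C}(b) occurs in their paper in matrix form. Comparing
quadratic forms by transvections is classical when no group acts; see Dye
\cite{Dye}. Describing $kG$-modules by pairs of linear maps is also classical.
Lemma \ref{L-transfer} is the usual transfer of forms, as in Milnor \cite{Milnor}.
Waterhouse \cite{Waterhouse} studied pairs of symmetric forms in characteristic
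two by means of modules over a principal ideal domain, and determined their
Grothendieck group. Our norm module imitates the norm group of a dyadic lattice
\cite[\S93]{OMeara}.

\section{Remarks on forms and notation}

All modules are finite-dimensional over $k$, and $M^G$ denotes the fixed points of
$G$ in $M$. A \emph{symplectic module} $(M,S)$ is a $kG$-module with an invariant,
non-degenerate, alternating bilinear form. It is \emph{indecomposable} if it is
non-zero and is not an orthogonal sum of two non-zero submodules. Isometries are
required to be $kG$-linear. We write $\IS(M)$ for a set of representatives of the
isometry classes of indecomposable symplectic modules whose underlying module is
isomorphic to $M$.

Since $k$ is perfect, we have the following fact.
\begin{quote}
$(*)$ An additive function $h$ from a $k$-space to $k$ with
$h(\kappa v)=\kappa^2h(v)$ for all $\kappa\in k$ is the square of a unique linear
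form.
\end{quote}
It applies to $v\mapsto b(v,v)$ for any symmetric bilinear form $b$, and to the
difference of two quadratic forms with the same polar form.

\medskip
\noindent{\bf Remarks on quadratic forms:}
By a \emph{quadratic form on $(M,S)$} we mean a $G$-invariant quadratic form $q$
with polar form $S$, so that $q(u+v)=q(u)+q(v)+S(u,v)$. Let $\QQ(S)$ be a set of
representatives for their isometry classes. Put $\wp(k)=\{y^2+y:y\in k\}$ and let
$\PP$ be a set of representatives for $k/\wp(k)$. If $\{e_i,e_i'\}$ is a
symplectic basis, then the class
\[\Arf(q)=\sum_i q(e_i)q(e_i')\in k/\wp(k)\]
does not depend on the basis \cite{Dye}. Hence it is an isometry invariant.

\begin{Lemma}\label{L-arf}
In this lemma $G$ may be any group. Let $q$ be a quadratic form on $(M,S)$.
\begin{enumerate}
\item[(a)] The quadratic forms on $(M,S)$ are the forms $q_z=q+S(\cdot,z)^2$ with
$z\in M^G$.
\item[(b)] Two of them are isometric if and only if they have the same Arf
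invariant.
\item[(c)] If $q(M^G)=0$, then $\QQ(S)=\{q\}$. If $q(z)\neq0$ for some $z\in M^G$,
then $\QQ(S)=\{q+p\,q(z)^{-1}S(\cdot,z)^2:p\in\PP\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) By $(*)$, any form with polar form $S$ is $q_z$ for a unique $z\in M$. It is
invariant exactly when $S(\cdot,z)$ is, that is, when $z\in M^G$.

(b) For $z\neq0$ take a symplectic basis with $e_1=z$. On this basis $q_z$ agrees
with $q$, except that $q_z(e_1')=q(e_1')+1$. So for all $z$,
\begin{equation}\label{E-arf}
\Arf(q_z)=\Arf(q)+q(z).
\end{equation}
As $q$ is arbitrary, it suffices to show that $q_z$ is isometric to $q$ when
$z\in M^G$ and $q(z)=y^2+y$. Replacing $y$ by $y+1$ if necessary, assume $y\neq0$.
The transvection $\sigma(v)=v+y^{-1}S(v,z)z$ is invertible and commutes with $G$,
and
\[q(\sigma v)=q(v)+\bigl(y^{-1}+y^{-2}q(z)\bigr)S(v,z)^2=q_z(v).\]

(c) This follows from (b) and (\ref{E-arf}), because $q(\kappa z)=\kappa^2q(z)$
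and every element of $k$ is a square.
\end{proof}

\noindent{\bf Remarks on pencils:}
Let $g_1,g_2$ generate $G$ and put $x_i=g_i+1$. Then
$kG=k[x_1,x_2]/(x_1^2,x_2^2)$, with radical $J=(x_1,x_2)$. A bilinear form is
invariant if and only if $x_1$ and $x_2$ are self-adjoint. In particular
$(JM)^\perp=M^G$ in every symplectic module.

A \emph{pencil} on a $k$-space $U$ is a pair $b=(b_1,b_2)$ of symmetric bilinear
forms whose radicals intersect in zero. Congruences and orthogonal sums of pencils
refer to both forms at once. Given $b$, define $M(b)=U\oplus U^*$ with
\[x_i(u,\xi)=(0,b_i(u,\cdot)),\qquad S((u,\xi),(v,\xi'))=\xi(v)+\xi'(u).\]
All products $x_ix_j$ act as zero and each $x_i$ is self-adjoint, so $M(b)$ is a
symplectic module. Its fixed space is $U^*$, and so $JM(b)=(U^*)^\perp=U^*$ too.
We call $w\in U$ a \emph{characteristic vector} of $b$ if
\begin{equation}\label{E-char}
b_i(u,u)=b_i(u,w)^2\qquad\text{for all $u\in U$ and $i=1,2$.}
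\end{equation}
There is at most one such vector, since the radicals intersect in zero. The zero
vector is characteristic exactly when $b_1$ and $b_2$ are alternating.

\begin{Lemma}\label{L-pencil}
\begin{enumerate}
\item[(a)] The map $b\mapsto M(b)$ induces a bijection from congruence classes of
pencils to isometry classes of symplectic modules with $JM=M^G$. It respects
indecomposability. The pencil of $(M,S)$ is given on $M/JM$ by
$b_i(u,v)=S(x_iu,v)$.
\item[(b)] There is a quadratic form on $M(b)$ if and only if $b$ has a
characteristic vector $w$. The quadratic forms are then
\[q^\ell(u,\xi)=\xi(u)+\xi(w)^2+\ell(u)^2\qquad(\ell\in U^*).\]
If $w=0$, then $\QQ(S)=\{q^0\}$. Otherwise
$\QQ(S)=\{q^0+p\,\ell(w)^{-2}\ell^2:p\in\PP\}$ for any fixed $\ell$ with
$\ell(w)\neq0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Suppose $JM=M^G$. Then $JM=(JM)^\perp$, and the forms $S(x_iu,v)$ are
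well-defined and symmetric on $M/JM$. Their radicals intersect in $M^G/JM=0$. The
resulting pencil depends, up to congruence, only on the isometry class of $M$, and
for $M(b)$ it is $b$. Extending a basis of $JM$ to a symplectic basis of $M$ gives
a totally isotropic complement $U$ to $JM$. Identifying $JM$ with $U^*$ by means
of $S$ then turns $M$ into $M(b)$. Finally $M(b\perp b')=M(b)\perp M(b')$, and
direct summands inherit the condition $JM=M^G$.

(b) By $(*)$ the forms with polar form $S$ are
$q(u,\xi)=\xi(u)+\xi(w)^2+\ell(u)^2$ with arbitrary $w\in U$ and $\ell\in U^*$.
Now
\[q(g_i(u,\xi))=q(u,\xi+b_i(u,\cdot))=q(u,\xi)+b_i(u,u)+b_i(u,w)^2,\]
so invariance is equivalent to (\ref{E-char}). The rest is Lemma \ref{L-arf}(c),
since $M(b)^G=U^*$ and $q^0(0,\ell)=\ell(w)^2$.
\end{proof}

\noindent{\bf Remarks on forms over local rings:}
Let $R$ be a finite-dimensional commutative local $k$-algebra with maximal ideal
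$\mm$, and let $U$ be a free $R$-module of finite rank. An \emph{$R$-form} is a
symmetric $R$-bilinear map $\beta:U\times U\to R$ with zero radical. By a
dimension count, the last condition says that the Gram matrix is invertible.

\begin{Lemma}\label{L-transfer}
Let $\lambda:R\to k$ be a linear form whose kernel contains no non-zero ideal.
Then $\beta\mapsto\lambda\beta$ is a bijection from the $R$-forms on $U$ to the
non-degenerate symmetric $k$-bilinear forms on $U$ for which all elements of $R$
are self-adjoint. It commutes with $\Aut_R(U)$, and two submodules are orthogonal
for $\beta$ if and only if they are orthogonal for $\lambda\beta$.
\end{Lemma}

\begin{proof}
The pairing $\lambda(rr')$ on $R$ is non-degenerate. So, given a $k$-bilinear form
$B$ as described, there is a unique $\beta(u,v)\in R$ with
$\lambda(r\beta(u,v))=B(ru,v)$ for all $r\in R$. This formula shows that $\beta$
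is symmetric and $R$-bilinear, and that every submodule has the same orthogonal
space for $\beta$ as for $B$. It defines the inverse map.
\end{proof}

The squares in $R$ form a subring $\Rs$. We call $\beta(u,u)$ the \emph{norm} of
$u$. The norm is additive, so the set $N(\beta)$ of all norms is the $\Rs$-module
generated by the norms of any basis. We call it the \emph{norm module}. It is an
isometry invariant. Write $[\varphi]$ and $[\varphi,\psi,\mu]$ for the forms with
Gram matrices $(\varphi)$ and
$\left(\begin{smallmatrix}\varphi&\psi\\ \psi&\mu\end{smallmatrix}\right)$. For
$\mu\in R$ let $I(\mu)$ be the ideal $\{r\in R:r^2\mu=0\}$.

\begin{Lemma}\label{L-binary}
\begin{enumerate}
\item[(a)] Two $R$-forms of rank one are isometric if and only if they have the
same norm module.
\item[(b)] An $R$-form $\beta$ of rank two is indecomposable if and only if
$N(\beta)\subseteq\mm$.
\item[(c)] Let $\varphi,\mu\in\mm$ satisfy $\Rs\varphi\cap\Rs\mu=0$ and
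$I(\varphi)\subseteq I(\mu)$. Up to isometry, the $R$-forms of rank two with norm
module $\Rs\varphi\oplus\Rs\mu$ are the forms $[\varphi,\psi,\mu]$ with $\psi$ a
unit. Two units $\psi,\psi'$ give isometric forms if and only if
$\psi\equiv\psi'$ modulo $I(\mu)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) For $[\varphi]$ and $[\varphi']$, each condition says that
$\varphi'=r^2\varphi$ for a unit $r$.

(b) If the norm of $u$ is a unit, then $U=Ru\perp u^\perp$. Conversely, a proper
non-zero orthogonal summand is free of rank one and non-degenerate, so the norm of
its generator is a unit.

(c) {\bf 1. Existence:} We look for a basis $e_1,e_2$ with norms $\varphi,\mu$. If
$\varphi=0$, then $I(\mu)=R$, so $\mu=0$ and any basis will do. Otherwise choose
$e_1$ of norm $\varphi$. Norms of vectors in $\mm U$ have the form
$r^2\varphi+r'^2\mu$ with $r,r'\in\mm$. Such an element differs from $\varphi$,
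because the sum is direct. So $e_1\notin\mm U$, and $e_1$ extends to a basis
$e_1,e_2$. After adding a multiple of $e_1$ to $e_2$, the norm of $e_2$ is
$r^2\mu$ for some $r$. The two norms generate the norm module, so
$\mu\in\Rs r^2\mu$. Hence $\mu=0$ or $r$ is a unit, and we can rescale $e_2$ to
have norm $\mu$. The determinant $\varphi\mu+\psi^2$ is a unit exactly when
$\psi=\beta(e_1,e_2)$ is.

{\bf 2. Uniqueness:} Let $e_1'=r_1e_1+r_2e_2$ and $e_2'=r_3e_1+r_4e_2$ also have
norms $\varphi,\mu$. Then
\[(r_1+1)^2\varphi=r_2^2\mu,\qquad r_3^2\varphi=(r_4+1)^2\mu.\]
As the sum is direct, all four terms vanish. Thus $r_1+1$, $r_2$, $r_3$ and
$r_4+1$ lie in $I(\mu)$, and $\beta(e_1',e_2')\equiv\psi$ modulo $I(\mu)$.
Conversely, if $\psi'\equiv\psi$ modulo $I(\mu)$, then $\psi'^2\mu=\psi^2\mu$, and
the basis $e_1,\ \psi^{-1}\psi'e_2$ gives $[\varphi,\psi',\mu]$.
\end{proof}

\section{Indecomposable symplectic $k(C_2\times C_2)$-modules}

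By \cite{Conlon}, every indecomposable $kG$-module is isomorphic to exactly one of
the trivial module $k_G$, the regular module $kG$ and the following modules. Here
$n\geq1$, the polynomial $f\in k[T]$ is monic and irreducible, and $J^2$ acts as
zero.
\begin{itemize}
\item $A_n$ has generators $u_0,\ldots,u_n$ and relations $x_1u_{i-1}=x_2u_i$ for
$0\leq i\leq n+1$, where $u_{-1}=u_{n+1}=0$.
\item $B_n$ has generators $c_1,\ldots,c_n$ and relations $x_2c_j=x_1c_{j+1}$ for
$1\leq j<n$.
\item $C_n(f)$ is $R\oplus R$ for $R=k[T]/(f^n)$, with $x_1(r,r')=(0,r)$ and
$x_2(r,r')=(0,Tr)$.
\item $C_n(\infty)$ is $C_n(T)$ with $x_1$ and $x_2$ interchanged.
\end{itemize}
The modules in these four families satisfy $JM=M^G$. The only ones of dimension
$2n+1$ are $A_n$ and $B_n$, and their fixed spaces have dimensions $n$ and $n+1$.
Since $\dim(M^*)^G=\dim M/JM$, it follows that $A_n^*\cong B_n$. We construct
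symplectic forms on $kG$, $C_n(f)$ and $C_n(\infty)$ below, so these modules are
self-dual.

By \cite{GW}, the module underlying an indecomposable symplectic module is
isomorphic to $X$ or to $X\oplus X^*$ for an indecomposable module $X$. Its
dimension is even. So the following subsections cover all cases.

\subsection{$k_G\oplus k_G$}

\begin{Theorem}\label{T-trivial}
We have $\IS(k_G\oplus k_G)=\{S\}$, where $S(e_1,e_2)=1$ on a basis $e_1,e_2$. In
the corresponding coordinates, $\QQ(S)=\{y_1^2+y_1y_2+p\,y_2^2:p\in\PP\}$.
\end{Theorem}

\begin{proof}
Every symplectic plane has such a basis and is indecomposable. Apply Lemma
\ref{L-arf}(c) with $q=y_1^2+y_1y_2$ and $z=e_1$.
\end{proof}

\subsection{$kG$ and $kG\oplus kG$}

Take $R=kG$, so that $\mm=J$, and let $\lambda(r)$ be the coefficient of $1_G$ in
$r$. The square of $r$ is the square of its augmentation, so $\Rs=k$. As
$\lambda(gr)$ is the coefficient of $g$ in $r$, Lemma \ref{L-transfer} applies. It
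shows that the symplectic forms on $(kG)^d$ are the forms $\lambda\beta$, where
$\beta$ is an $R$-form with $N(\beta)\subseteq\ker\lambda$. The elements
$h_1=g_1+g_1g_2$ and $h_2=g_2+g_1g_2$ form a basis of $J\cap\ker\lambda$.

\begin{Theorem}\label{T-free}
(a) {\bf symplectic forms:} We have
\begin{align*}
\IS(kG)&=\{\lambda[g_1g_2+\kappa_1h_1+\kappa_2h_2]:\kappa_1,\kappa_2\in k\},\\
\IS(kG\oplus kG)&=\{\lambda[0,1,0]\}\cup
\{\lambda[h_1+\kappa h_2,1,0]:\kappa\in k\}\cup
\{\lambda[h_2,1,\kappa h_1]:\kappa\in k\}.
\end{align*}
For finite $k$ these sets have $|k|^2$ and $2|k|+1$ elements.

\noindent(b) {\bf quadratic forms:} Let $S$ be a symplectic form on a free module
$M$ with $kG$-basis $e_1,\ldots,e_d$. For any $y_1,\ldots,y_d\in k$ there is
exactly one quadratic form on $(M,S)$ with $q(e_i)=y_i$ for all $i$. All these
forms are isometric.
\end{Theorem}

\begin{proof}
(a) We use Lemma \ref{L-binary}. In rank one the norm modules are the lines in
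$\ker\lambda$ that do not lie in $J$. Each contains a unique element of
augmentation $1$, and these elements are the ones listed.

In rank two the norm module of an indecomposable form is a subspace of
$\langle h_1,h_2\rangle$. A proper subspace is spanned by exactly one $\varphi$
among $0$, $h_2$ and the $h_1+\kappa h_2$. With $\mu=0$ we have $I(\mu)=R$, so it
gives the single class $[\varphi,1,0]$. For the whole plane take $\varphi=h_2$ and
$\mu=h_1$. Then $I(\varphi)=I(\mu)=J$, so there is one class
$[h_2,\psi,h_1]\cong[h_2,1,\psi^{-2}h_1]$ for each $\psi\in k^*$. The map
$\psi\mapsto\psi^{-2}$ permutes $k^*$.

(b) The vectors $ge_i$ form a $k$-basis of $M$. So there is a unique form $q$ with
polar form $S$ and $q(ge_i)=y_i$ for all $g$ and $i$. By uniqueness it is
invariant. Invariance gives
\[q(x_1v)=q(g_1v)+q(v)+S(g_1v,v)=S(x_1v,v),\]
and hence $q(x_1x_2v)=S(x_1x_2v,x_2v)=S(x_1x_2^2v,v)=0$. As $M^G=x_1x_2M$, Lemma
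\ref{L-arf}(c) finishes the proof.
\end{proof}

\subsection{$A_n\oplus B_n$}

Let $b$ be a pencil on $U$. Call $u_0,\ldots,u_n\in U$ an \emph{$A$-chain}, and
$c_1,\ldots,c_n\in U$ a \emph{$B$-chain}, if
\[b_1(u_{i-1},\cdot)=b_2(u_i,\cdot)\quad(i\in\mathbb{Z}),\qquad
b_2(c_j,\cdot)=b_1(c_{j+1},\cdot)\quad(1\leq j<n),\]
respectively, where $u_i=0$ for $i<0$ and for $i>n$. These are the relations of
$A_n$ and $B_n$, read in $M(b)$. So if $M(b)\cong A_n\oplus B_n$, then $U$ has a
basis consisting of an $A$-chain and a $B$-chain. The converse also holds, as such
a basis makes $M(b)$ a quotient of $A_n\oplus B_n$ of the same dimension.

\begin{Lemma}\label{L-chains}
Let $(u_i)$ and $(u_i')$ be $A$-chains and let $(c_j)$ be a $B$-chain. Then
$b_1(u_i,u_j')=b_2(u_i,u_j')=0$, and there are $\rho\in k$ and $\omega\in k^{2n}$
such that
\begin{equation}\label{E-chains}
\begin{aligned}
b_1(u_i,c_j)&=\rho\,\delta_{i+1,j},&\qquad b_1(c_i,c_j)&=\omega_{i+j-1},\\
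b_2(u_i,c_j)&=\rho\,\delta_{i,j},& b_2(c_i,c_j)&=\omega_{i+j}.
\end{aligned}
\end{equation}
\end{Lemma}

\begin{proof}
We have $b_1(u_i,u_j')=b_2(u_{i+1},u_j')=b_1(u_{i+1},u_{j-1}')$, and repeating
this step eventually gives zero. Next,
$b_1(u_i,c_{j+1})=b_2(u_i,c_j)=b_1(u_{i-1},c_j)$ for $1\leq j<n$, so
$b_1(u_i,c_j)$ depends only on $j-i$. It vanishes for $i<0$ and for $i\geq n$.
Taking $j=1$ and $j=n$ shows that it vanishes unless $j-i=1$. In both cases the
values of $b_2$ follow from $b_2(u_i,\cdot)=b_1(u_{i-1},\cdot)$.

Finally $b_1(c_i,c_{j+1})=b_2(c_i,c_j)=b_1(c_{i+1},c_j)$, each equality holding
whenever its terms are defined. This gives the second column of (\ref{E-chains}),
with $\omega_{2n}=b_2(c_n,c_n)$.
\end{proof}

For $\omega\in k^{2n}$ let $b^\omega$ be the pair of symmetric forms on the space
with basis $u_0,\ldots,u_n,c_1,\ldots,c_n$ that is given by (\ref{E-chains}) with
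$\rho=1$ and by $b_1(u_i,u_j)=b_2(u_i,u_j)=0$. Pairing first with the $u_i$ and
then with the $c_j$ shows that the radicals intersect in zero. Let $\EuScript{F}$
consist of $0$ and those $\omega$ whose first non-zero entry is $1$.

\begin{Theorem}\label{T-AB}
(a) {\bf symplectic forms:} We have
$\IS(A_n\oplus B_n)=\{M(b^\omega):\omega\in\EuScript{F}\}$. For finite $k$ this
set has $|k|^{2n-1}+\ldots+|k|+2$ elements.

\noindent(b) {\bf quadratic forms:} There is a quadratic form on $M(b^\omega)$ if
and only if $\omega_{2j}=\omega_{2j+1}$ for $1\leq j<n$. The forms and their
classes are then given by Lemma \ref{L-pencil}(b), where $w=\sum w_iu_i$ with
$w_0^2=\omega_1$ and $w_j^2=\omega_{2j}$ for $j\geq1$. So there is one class if
$\omega=0$, and otherwise the classes are indexed by $\PP$.
\end{Theorem}

\begin{proof}
(a) {\bf 1. Existence:} The given basis for $b^\omega$ consists of an $A$-chain
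and a $B$-chain, so $M(b^\omega)\cong A_n\oplus B_n$. This symplectic module is
indecomposable by the Krull--Schmidt theorem, as $A_n$ and $B_n$ have odd
dimension. Conversely, apply Lemma \ref{L-chains} to a basis of chains for the
pencil of any symplectic form on $A_n\oplus B_n$. Then $\rho\neq0$, since
otherwise $u_0$ lies in both radicals. Rescaling the $u_i$ gives some $b^\omega$.
The basis $\kappa u_i,\ \kappa^{-1}c_j$ changes $\omega$ into
$\kappa^{-2}\omega$, so we can reach $\EuScript{F}$.

{\bf 2. Uniqueness:} Suppose that $b^\omega$ takes the form $b^{\omega'}$ in a
second basis $u_i',c_j'$. By Lemma \ref{L-chains} there is a scalar $\rho$ such
that every $u_i'-\rho u_i$ lies in both radicals. So $u_i'=\rho u_i$ and
$\rho\neq0$. Pairing with the $u_i$ now gives
$c_j'\in\rho^{-1}c_j+\langle u_0,\ldots,u_n\rangle$. The two maps
$v\mapsto b_i(v,v)$ are additive and vanish on $\langle u_0,\ldots,u_n\rangle$.
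Since $\omega_{2j-1}=b_1(c_j,c_j)$ and $\omega_{2j}=b_2(c_j,c_j)$, we get
$\omega'=\rho^{-2}\omega$. Thus $\omega'=\omega$ if both lie in $\EuScript{F}$.

(b) By $(*)$ it suffices to test (\ref{E-char}) on the basis. On the $u_i$ it says
that $w$ has the form $\sum w_iu_i$. On $c_j$ it then says that
$w_{j-1}^2=\omega_{2j-1}$ and $w_j^2=\omega_{2j}$.
\end{proof}

\subsection{$C_n(f)$}

Let $R=k[T]/(f^n)$, let $m=\deg f$ and let $K=k[\epsilon]$ for a root $\epsilon$
of $f$. As $f$ is separable, $f(\epsilon+t)$ is divisible by $t$ exactly once. So
$T\mapsto\epsilon+t$ embeds $R$ in $K[t]/(t^n)$, and by dimension we may identify
\[R=K[t]/(t^n),\qquad T=\epsilon+t.\]
Since $K$ is perfect, $\Rs$ is the $K$-span of the even powers of $t$. The
\emph{order} of a non-zero $r\in R$ is the largest $j$ with $r\in t^jR$. Put
\[\lambda\Bigl(\sum_{j<n}r_jt^j\Bigr)=\Tr_{K/k}(r_{n-1}).\]
Every non-zero ideal contains $Kt^{n-1}$, so Lemma \ref{L-transfer} applies. For
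an $R$-form $\beta$ let $M(\beta)$ be the symplectic module of the pencil
$b_1=\lambda\beta$, $b_2=\lambda T\beta$.

\begin{Lemma}\label{L-C}
\begin{enumerate}
\item[(a)] The map $\beta\mapsto M(\beta)$ induces a bijection from the isometry
classes of $R$-forms of rank $d$ to those of symplectic forms on $C_n(f)^d$. It
respects indecomposability.
\item[(b)] The pencil of $M(\beta)$ has a characteristic vector $w$ if and only if
$\lambda\bigl((T^2+T)N(\beta)\bigr)=0$. In that case $w=0$ if and only if
$N(\beta)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) For $M=C_n(f)^d$ we have $U=M/JM=R^d$, the map $x_1:U\to JM$ is bijective, and
$x_2u=x_1Tu$. So the pencil of any symplectic form on $M$ has $b_1$ non-degenerate
and $b_2(u,v)=b_1(Tu,v)$. Conversely, such a pencil on $R^d$ gives
$M(b)\cong C_n(f)^d$, as we see by identifying $U^*$ with $U$ through $b_1$.
Symmetry of $b_2$ means that $T$ is self-adjoint for $b_1$. The equation
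$b_2(u,v)=b_1(Tu,v)$ also shows that congruences commute with $T$ and that
orthogonal summands are $T$-stable. Now apply Lemmas \ref{L-pencil}(a) and
\ref{L-transfer}.

(b) By $(*)$ there is a unique $w$ with $b_1(u,u)=b_1(u,w)^2$ for all $u$. It
satisfies
\[b_2(u,w)^2=b_1(Tu,w)^2=b_1(Tu,Tu)=\lambda(T^2\beta(u,u)),\]
whereas $b_2(u,u)=\lambda(T\beta(u,u))$. This proves the criterion. Both $b_1$ and
$b_2$ are alternating exactly when $\lambda$ vanishes on $N(\beta)+TN(\beta)$.
This set is an ideal, because $R=\Rs+T\Rs$, so the condition is $N(\beta)=0$.
\end{proof}

It remains to list the possible norm modules. A \emph{label} consists of integers
$a,s$ with $0\leq a\leq n$ and $0\leq s\leq\lfloor\frac{n-a}{2}\rfloor$, and
elements $\varphi_1,\varphi_3,\ldots,\varphi_{2s-1}\in K$. It determines
\begin{equation}\label{E-label}
\varphi=t^a(1+\varphi_1t+\varphi_3t^3+\ldots+\varphi_{2s-1}t^{2s-1}),\qquad
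\mu=t^{a+2s+1},\qquad \tau=\Bigl\lfloor\frac{n-a}{2}\Bigr\rfloor-s.
\end{equation}
Comparing orders gives $I(\varphi)\subseteq I(\mu)=t^\tau R$. In particular
$\mu=0$ exactly when $\tau=0$. Put $\theta=\epsilon^2+\epsilon$, so that
$\theta=0$ exactly when $f\in\{T,T+1\}$.

\begin{Lemma}\label{L-norms}
Let $N$ be an $\Rs$-submodule of $R$.
\begin{enumerate}
\item[(a)] We have $N=\Rs\varphi\oplus\Rs\mu$ for exactly one label.
\item[(b)] We have $\lambda((T^2+T)N)=0$ if and only if $\mu=0$ and one of the
following holds:
\begin{enumerate}
\item[(i)] $\varphi=0$;
\item[(ii)] $\theta=0$, $n-a$ is odd and $\varphi=t^a(1+t)$;
\item[(iii)] $\theta\neq0$, $n-a$ is even and $\varphi_i=\theta^{-(i+1)/2}$ for
all odd $i<2s$.
\end{enumerate}
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $O$ consist of the orders of the non-zero elements of $N$ and all integers
$j\geq n$. This set is closed under adding $2$. Let $a$ be its least element and
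let $a+2s+1$ be its least element of the other parity. Then $a\leq n$,
$a+2s+1\leq n+1$ and
\[O=\{a,a+2,\ldots,a+2s\}\cup\{j:j>a+2s\}.\]
Apply Gaussian elimination to the $K$-space $N$. It shows that $N$ contains $\mu$
and, if $a<n$, a unique element with lowest term $t^a$ that involves no other
$t^j$ with $j\in O$. This element has the shape of $\varphi$ in (\ref{E-label}).
If $a=n$, then $\varphi=0$. The non-zero elements of $\Rs\varphi$ and of $\Rs\mu$
have orders of opposite parity, and together they realise all orders in $O$ below
$n$. So $N=\Rs\varphi\oplus\Rs\mu$. Applied to the module built from a label, this
procedure returns that label, which proves uniqueness.

(b) The trace form of $K/k$ is non-degenerate. So $\lambda(\Rs r)=0$ if and only
if $r$ involves no power $t^j$ with $j\equiv n-1\pmod2$. We must decide when this
holds for all $r\in(T^2+T)N$.

The element $T^2+T=\theta+t+t^2$ is a unit if $\theta\neq0$, and is $t$ times a
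unit if $\theta=0$. Looking at lowest terms, the condition forces all orders in
$N$ to be congruent modulo $2$ to $n$ in the first case and to $n-1$ in the
second. Hence $\mu=0$, and either $\varphi=0$ or $n-a$ has the stated parity.
Assume this, so that $N=\Rs\varphi$, and write $\varphi=t^a(1+t\pi)$ with
$\pi\in\Rs$. Separating the two parities gives
\[(T^2+T)\varphi=t^a(\theta+t^2+t^2\pi)+t^{a+1}\bigl(1+(\theta+t^2)\pi\bigr).\]
If $\theta\neq0$ and $n-a$ is even, the condition is that the second summand
vanishes. This means $t^{a+1}\pi=t^{a+1}(\theta+t^2)^{-1}$, which is (iii). If
$\theta=0$ and $n-a$ is odd, the condition is that the first summand
$t^{a+2}(1+\pi)$ vanishes. As $t^{a+1}(1+\pi)$ does not involve $t^{n-1}$, this
means $t^{a+1}(1+\pi)=0$, which is (ii).
\end{proof}

Let $\EuScript{H}$ be the set of all elements $1+\sum\varphi_it^i$, where $i$ runs
over the odd integers with $0<i<n$ and $\varphi_i\in K$.

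\begin{Theorem}\label{T-C}
(a) {\bf symplectic forms:} We have
$\IS(C_n(f))=\{M([\varphi]):\varphi\in\EuScript{H}\}$. For finite $k$ this set has
$|k|^{m\lfloor n/2\rfloor}$ elements.

\noindent(b) {\bf quadratic forms:} For $\varphi\in\EuScript{H}$ there is a
quadratic form on $M([\varphi])$ exactly in the following two cases:
\begin{enumerate}
\item $n$ is odd, $f\in\{T,T+1\}$ and $\varphi=1+t$ (that is, $\varphi=1$ if
$n=1$);
\item $n$ is even, $f\notin\{T,T+1\}$ and
$\varphi_i=(\epsilon^2+\epsilon)^{-(i+1)/2}$ for all odd $i<n$.
\end{enumerate}
The forms and their classes are then given by Lemma \ref{L-pencil}(b) with
$w\neq0$, so the classes are indexed by $\PP$.
\end{Theorem}

\begin{proof}
By Lemmas \ref{L-C}(a) and \ref{L-binary}(a), the classes correspond to the
$\Rs$-modules generated by one unit. In such a module only even orders occur, so
these are the modules whose labels have $a=0$ and $\mu=0$. This gives (a). Part
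(b) follows from Lemmas \ref{L-C}(b) and \ref{L-norms}(b).
\end{proof}

\subsection{$C_n(f)\oplus C_n(f)^*$}

Let $\EuScript{K}$ be the set of triples $(\varphi,\psi,\mu)$ of the following
kind. The elements $\varphi$ and $\mu$ come from a label with $a\geq1$. If
$\tau=0$, then $\psi=1$. If $\tau>0$, then $\psi$ is a polynomial in $t$ over $K$
of degree less than $\tau$ with non-zero constant term.

\begin{Theorem}\label{T-CC}
(a) {\bf symplectic forms:} We have
$\IS(C_n(f)^2)=\{M([\varphi,\psi,\mu]):(\varphi,\psi,\mu)\in\EuScript{K}\}$. For
finite $k$,
\[|\IS(C_n(f)^2)|=\begin{cases}
n|k|^{m(n-2)/2}&\text{if $n$ is even,}\\
\frac{n+1}{2}|k|^{m(n-1)/2}+\frac{n-1}{2}|k|^{m(n-3)/2}&\text{if $n$ is odd.}
\end{cases}\]

\noindent(b) {\bf quadratic forms:} For $(\varphi,\psi,\mu)\in\EuScript{K}$ there
is a quadratic form on $M([\varphi,\psi,\mu])$ if and only if $\mu=0$ and one of
(i)--(iii) in Lemma \ref{L-norms}(b) holds. The forms and their classes are then
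given by Lemma \ref{L-pencil}(b). There is one class if $\varphi=0$, and otherwise
the classes are indexed by $\PP$.
\end{Theorem}

\begin{proof}
(a) {\bf 1. Classification:} By Lemmas \ref{L-C}(a) and \ref{L-binary}(b) we must
classify the $R$-forms of rank two whose norm module lies in $tR$. By Lemma
\ref{L-norms}(a) the submodules of $tR$ correspond to the labels with $a\geq1$.
For each label, Lemma \ref{L-binary}(c) gives one class for each unit $\psi$
modulo $I(\mu)=t^\tau R$.

{\bf 2. Counting:} Fix $a$ and put $l=\lfloor\frac{n-a}{2}\rfloor$. There are
$|K|^l$ triples with $s=l$, and $(|K|-1)|K|^{l-1}$ triples for each of the $l$
smaller values of $s$. The total is $F(l)-F(l-1)$, where $F(l)=(l+1)|K|^l$.
Summing separately over the even and the odd values of $n-a$ in
$\{0,\ldots,n-1\}$ leaves
$F(\lfloor\frac{n-1}{2}\rfloor)+F(\lfloor\frac{n-2}{2}\rfloor)$, which is the
stated number.

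(b) Apply Lemmas \ref{L-C}(b) and \ref{L-norms}(b).
\end{proof}

\subsection{$C_n(\infty)$ and $C_n(\infty)\oplus C_n(\infty)^*$}

\begin{Theorem}\label{T-infty}
Theorems \ref{T-C} and \ref{T-CC}, read with $f=T$, $K=k$, $m=1$ and $\epsilon=0$,
hold for $C_n(\infty)$ and $C_n(\infty)^2$, provided that $M(\beta)$ is formed
from the pencil $(\lambda t\beta,\lambda\beta)$.
\end{Theorem}

\begin{proof}
Interchanging $g_1$ and $g_2$ turns $C_n(T)$ into $C_n(\infty)$. It changes
neither the invariant forms nor the module automorphisms, and it interchanges
$b_1$ and $b_2$.
\end{proof}

\section{Appendix}

We check that the representatives above agree with the explicit matrices in the
arXiv version of \cite{PM}.

\medskip
\noindent{\bf Free modules:} The forms $\lambda[\varphi]$ and
$\lambda[\varphi,\psi,\mu]$ are called $B_\varphi$ and $S(\varphi,\psi,\mu)$
there. The forms $q_{r,\varphi}$ and $Q_{x,y}$ are those of Theorem
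\ref{T-free}(b) with values $r$, respectively $x,y$, on the free generators.

\medskip
\noindent{\bf The modules $A_n\oplus B_n$:} Take for $u_i$ the basis vector
$e_{2n+1-i}$ of $A_n$ in \cite{PM}, and for $c_j$ the basis vector $e_{n+1+j}$ of
$B_n$. Then the form $S(\Omega)$ with $\Omega_{i,j}=\omega_{i+j-1}$ has pencil
$b^\omega$.

\medskip
\noindent{\bf The modules $C_n(f)$ and their squares:} In the $K$-basis
$t^{n-1},\ldots,t,1$ of $R$, the Hankel matrix $H_{n+i}(\kappa)$ of \cite{PM}
represents the coefficient of $t^{n-1}$ in $\kappa t^{i-1}uv$. So lower triangular
Hankel matrices correspond to elements of $R$, with
$H_{n+i}(\kappa)\leftrightarrow\kappa t^{i-1}$. The operation $\EuScript{V}$ of
\cite{PM} takes the trace of such a form and writes it in the $k$-basis
$1,T,\ldots,T^{mn-1}$. It therefore gives the Gram matrix of $\lambda[\varphi]$.
Our sets $\EuScript{H}$ and $\EuScript{K}$ become the sets of the same names in
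\cite{PM}, whose integers $r,s,t$ are our $a+1,s,\tau$.

\medskip
\noindent{\bf Quadratic forms on $M(b)$:} Choose a basis $(\xi_i)$ of $U^*$ and a
basis $(v_j)$ of $U$, and put $Y=(\xi_i(v_j))$. Then $S$ and $q^\ell$ have the
matrices
\[\begin{pmatrix}0&Y\\Y^T&0\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}D&Y\\0&D'\end{pmatrix},\]
where $D$ and $D'$ are diagonal with entries $\xi_i(w)^2$ and $\ell(v_j)^2$. Thus
$D'$ is arbitrary. In \cite{PM} each $\xi_i$ is of the form $b_1(u,\cdot)$ or
$b_2(u,\cdot)$ for a basis vector $u$. By (\ref{E-char}) the corresponding entry
of $D$ is $b_1(u,u)$ or $b_2(u,u)$, which is the value given there.

Put $\eta=Y^{-1}DY^{-T}$. Then $\eta_{j,j}$ is the square of the $j$-th coordinate
of $w$. If it is non-zero, take the $j$-th coordinate function as $\ell$ in Lemma
\ref{L-pencil}(b). This yields the representatives of \cite{PM}, in which $D'$ has
the entry $\eta_{j,j}^{-1}p$ in position $(j,j)$, with $p\in\PP$, and zeros
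elsewhere.

\begin{thebibliography}{9}

\bibitem{Conlon}
S. B. Conlon. Modular representations of $C_2\times C_2$.
\emph{J. Austral. Math. Soc.} {\bf 10} (1969), 363--366.

\bibitem{Dye}
R. H. Dye. On the Arf invariant. \emph{J. Algebra} {\bf 53} (1978), 36--39.

\bibitem{GW}
R. Gow, W. Willems. A note on Green correspondence and forms.
\emph{Comm. Algebra} {\bf 23} (1995), 1239--1248.

\bibitem{Milnor}
J. Milnor. On isometries of inner product spaces.
\emph{Invent. Math.} {\bf 8} (1969), 83--97.

\bibitem{OMeara}
O. T. O'Meara. \emph{Introduction to Quadratic Forms}. Springer, 1963.

\bibitem{PM}
L. Pforte, J. Murray. Indecomposable symplectic $k(C_2\times C_2)$-modules and
their quadratic forms. arXiv:1712.00313. Published as: The indecomposable
symplectic and quadratic modules of the Klein-four group.
\emph{J. Algebra} {\bf 505} (2018), 92--124.

\bibitem{Wall}
G. E. Wall. On the conjugacy classes in the unitary, symplectic and orthogonal
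groups. \emph{J. Austral. Math. Soc.} {\bf 3} (1963), 1--62.

\bibitem{Waterhouse}
W. C. Waterhouse. Pairs of symmetric bilinear forms in characteristic 2.
\emph{Pacific J. Math.} {\bf 69} (1977), no.~1.

\end{thebibliography}
\end{document}
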